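# Online Covering with Independent Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an online covering problem, requests arrive one by one and must be met by buying resources that cannot be returned. For set cover with $m$ sets and $n$ elements, the best competitive ratio in polynomial time is $\Theta(\log m\log n)$, and it drops to $O(\log mn)$ in random order. Gupta, Kehne and Levin showed that seeing a random $p$-fraction of the requests in advance gives the ratio $O(\log(mn)/p)$ in adversarial order. They conjectured that the dependence on $1/p$ should be logarithmic.

We prove this conjecture in the stronger form $O(\log n+\log m\log(2/p))$. The dependence on $p$ is optimal for polynomial-time algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The bound also holds for covering integer programs with box constraints and for node-weighted Steiner forest. In random order we obtain $O(\log mn)$ for both problems, even without a sample, which for box constraints answers a second question of the same authors. One algorithm gives all these bounds, and it needs to know neither $p$, nor $n$, nor the type of order.

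## 1 Introduction

Online set cover is a basic model of irrevocable purchasing. Elements are revealed one at a time, and each must be covered on arrival. Alon et al. [2] and Buchbinder and Naor [6] gave $O(\log m\log n)$-competitive algorithms. Korman [17] showed that no polynomial-time algorithm does better unless $\mathrm{NP}\subseteq\mathrm{BPP}$. One logarithm is already needed offline, and the other is the cost of not knowing the future.

It is natural to ask how much information removes the second logarithm. Gupta, Kehne and Levin [10] proved that random order suffices. They later considered an adversarial order preceded by a random sample containing a $p$-fraction of the input [11]. There they obtained the ratio $O(\log(mn)/p)$ and conjectured that the factor $1/p$ can be made logarithmic. Their bound improves on the worst case only when $p$ is at least inverse logarithmic. They also left open whether the random order result extends to covering integer programs with box constraints.

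We study these questions in the sampling model that Correa, Cristi, Feuilloley, Oosterwijk and Tsigonias-Dimitriadis [8] developed for the secretary problem. They sample every element independently and regard the sample as the part of a random arrival process that precedes time $p$. In random order this leads them to a single rule that is optimal for all $p$. We show that covering problems also admit a single rule, and that it serves both orders.

**The problem.** There are $m\ge2$ resources with known costs $c_j\ge0$, and an adversary fixes $n\ge2$ requests. We consider three problems.

- *Set cover.* Resources are sets. A request is an element, given with the list of sets that contain it.
- *Covering programs with box constraints.* Resources are variables $z_j\in\{0,1\}$. A request is a constraint $\sum_j\alpha_jz_j\ge b$ with $\alpha\ge0$. This includes set cover. A variable with a larger upper bound can be split into logarithmically many binary variables, which are then counted in $m$.
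- *Node-weighted Steiner forest.* Resources are the vertices of a known graph. A request is a pair of vertices, to be joined by a path of bought vertices.

Each request is placed in the sample $S$ independently with probability $p$. The algorithm sees $S$. The set $V$ of other requests then arrives online, and each must be satisfied on arrival. In *adversarial order*, the order of $V$ may depend on $S$ but not on the algorithm's coins. In *random order* it is uniform.

The competitive ratio compares the expected cost with the minimum cost $\mathrm{OPT}$ of satisfying all requests. We assume $0<\mathrm{OPT}<\infty$. Our algorithm satisfies the sampled requests as well.

**Our results.** For all three problems we obtain, in polynomial time, the ratio
$$O\big(\log n+\log m\,\log(2/p)\big)$$
in adversarial order, and the ratio $O(\log mn)$ in random order. The best earlier bounds known to us are as follows.

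| Problem | Adversarial order with a sample | Random order |
|---|---|---|
| Set cover | $O(\log(mn)/p)$ [11], $O(\log m\log n)$ [6] | $O(\log mn)$ [10] |
| Box constraints | $O(\log m\log n)$ [13] | $O(\log m\log n)$ [13] |
| Node-weighted Steiner forest | $O(\log m\log n)$ [5] | $O(\log m\log n)$ [5] |

Thus every bound is new except the one for set cover in random order. For example, if $m$ is polynomial in $n$ and $p=1/\log n$, the ratio in adversarial order improves from $O(\log^2n)$ to $O(\log n\log\log n)$.

The factor $\log(1/p)$ cannot be replaced by a function of smaller order. This lower bound is conditional and concerns polynomial-time algorithms. We do not claim a matching bound for every triple $(m,n,p)$.

**Further related literature.** Samples from an adversarial input were introduced for the secretary problem by Kaplan, Naori and Raz [15]. Recent progress on selection with samples includes optimal algorithms for matroids [1]. For minimization, Argue et al. [3] obtained a logarithmic dependence on $1/p$ for edge-weighted Steiner tree.

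Several of our ingredients come from earlier work. The normalized multiplicative update, the rule of rounding at a rate proportional to the cost incurred, and our two potential functions come from the LearnOrCover algorithm [10]. Gupta, Molinaro and Russo [12] separated its learning part from its covering part. Running a random order algorithm on the sample is the reduction of [11], which also treats set multicover. Rounding with persistent random thresholds is standard [6].

For box constraints we use the knapsack-cover inequalities of Carr et al. [7], in the manner of [13, 16]. The study of online node-weighted Steiner problems goes back to [18, 14]. Our reduction adapts the greedy analysis of Berman and Coulston [4] and its node-weighted version by Borst, Eliáš and Venzin [5].

Our main addition is a rounding inequality, (L1) below, whose error term is the amount of learning that a request would cause. All three problems satisfy it, and it drives the analysis in both orders.

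**Outline of the paper.** Sections 2 and 3 describe the algorithm and state the lemmas for adversarial and random order. Section 4 discusses what the algorithm needs to know. Sections 5 and 6 contain the proofs.

## 2 Overview for adversarial order

**Theorem 1.** *For each of the three problems and every $p\in(0,1]$, the algorithm below runs in polynomial time and is $O(\log n+\log m\log(2/p))$-competitive in adversarial order. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm for set cover has ratio $f(p)\log(mn)$ with $f(p)=o(\log(1/p))$ as $p\to0$.*

### 2.1 The algorithm and its guarantee

The algorithm maintains a growing set $Z$ of resources and the list $H$ of processed requests. We fix an optimal solution $Z^*$. For a vector $a$ and a set $Y$, write $a(Y)=\sum_{j\in Y}a_j$.

**Prices.** A request $r$ has a *price* $\pi(r\mid Z,H)$, which can be thought of as the cost of serving $r$ when $Z$ is free. We require the following.

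**(P)** Prices lie in $[0,4\,\mathrm{OPT}]$ and do not increase when $Z$ grows or $H$ is extended. A deterministic estimate $\tilde\pi$ with $\pi\le\tilde\pi\le2\pi$ is computable in polynomial time.

**Phases and steps.** The run is divided into phases, each with a *budget* $B$. Within a phase we use the costs $\hat c_j=c_j+B/(2m)$ and maintain a vector $x$, initially $x_j=B/(m\hat c_j)$.

A *step* consists of a direction $a\in\mathbb R^m_{\ge0}$ and a *length* $\tau>0$ such that
$$a\cdot x\le\tfrac13\qquad\text{and}\qquad\tau a_j\le\hat c_j\ \text{ for all }j.$$
It performs the update
$$x_j\leftarrow x_j\,\frac{1+\tau a_j/\hat c_j}{1+\tau\,(a\cdot x)/B}.$$
This preserves $\hat c\cdot x=B$. Also, if steps of total length $\theta$ lead from $x$ through a sequence of vectors whose coordinatewise maximum, including $x$, is $y$, then
$$\hat c\cdot(y-x)\le\theta/3. \tag{1}$$
Indeed, one step increases $\hat c_jx_j$ by at most $\tau a_jx_j$.

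The *rounding* of $x$ is the random set $R(x)=\{j:\xi_j\le12x_j\}$, where the thresholds $\xi_j$ are independent and uniform in $[0,1]$.

**Learning rules.** A *learning rule* takes $(r,H,B,x)$ and deterministically proposes a sequence of steps. It does not look at $Z$. We require two properties.

**(L1)** If the rule starts from $x$ and stops after steps of total length $\theta$, then for every set $Z$,
$$\mathbb E\,\pi(r\mid Z\cup R(x),H)\le\tfrac12\,\pi(r\mid Z,H)+16\,\theta .$$

**(L2)** For every order of the requests, the steps proposed in any one phase satisfy
$$\sum\tau\,\big(1-a(Z^*)\big)^+\le\mathrm{OPT}\cdot\log_2m .$$

The vector in (L1) is the one *before* the steps. So either a request causes much learning, or a rounding chosen without knowledge of it already reduces its price.

**The algorithm.** Let $\Lambda=4\ln m$. Every phase has a meter $Q$, initially $0$, and its own independent roundings $R_1,R_2,\dots$, whose thresholds stay fixed during the phase.

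Start with $Z=\emptyset$ and with $B$ equal to the smallest positive cost. Process $S$ in uniformly random order, and then $V$ as it arrives. For each request $r$, apply the following rules and then append $r$ to $H$.

1. *Charge.* The request is charged $\pi(r\mid Z,H)$. Let $e$ be the estimate of this price.
2. *Fresh rounding.* With probability $\min\{1,e/B\}$, add an independent copy of $R(x)$ to $Z$.
3. *Learning.* Call $r$ *closing* if $\tilde\pi(r\mid\emptyset,H)>B$, or if its steps would bring the total length in this phase above $\Lambda B$. If $r$ is closing, open a new phase with budget $\max\{2B,\tilde\pi(r\mid\emptyset,H)\}$. Otherwise perform the steps.
4. *Standing rounding.* If $r\in V$ and $r$ is not closing, add $e$ to $Q$. Then add $R_i(x)$ to $Z$ for all $1\le i\le Q/(\Lambda B)$.

Let $\Pi$ be the sum of all charges, and let $c(Z)$ denote the cost of the final set $Z$. The first two lemmas reduce the analysis to bounding $\Pi$.

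**Lemma 1.** *Each of the three problems has prices and a learning rule satisfying (P), (L1) and (L2). The algorithm then runs in polynomial time, and $Z$ can be completed online to a feasible solution of cost at most $73\,c(Z)+9\,\Pi+6\,\mathrm{OPT}$.*

**Lemma 2.** *The phases and steps depend only on the processing order. For every order, the budgets sum to at most $32\,\mathrm{OPT}$, and $\mathbb E\,c(Z)\le56\,\mathbb E\,\Pi$.*

Let $(Z_0,H_0)$ be the state after the sample has been processed. Define
$$\rho_0=\sum_{r\in V}\pi(r\mid Z_0,H_0),\qquad M=32\,\mathrm{OPT}\,\big(4\ln(n+1)+32\Lambda+34\big).$$
The quantity $\rho_0$ does not depend on the order of $V$. We can therefore bound it by imagining that the random order continues past time $p$.

**Lemma 3.** *The expected total charge of the sample is at most $M$, and $\mathbb E\,\rho_0\le M/p$.*

Paying $\rho_0$ directly would give a ratio linear in $1/p$. However, by (L1) each standing rounding halves what remains, up to the learning error, and it costs only $O(\mathrm{OPT}\log m)$.

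**Lemma 4.** *Fix the sample, the state $(Z_0,H_0)$ and the order of $V$. For every integer $L\ge1$, the expected total charge of $V$ is at most*
$$2^{-L}\rho_0+32\,\mathrm{OPT}\,\big((L+32)\Lambda+2\big).$$

The guarantee follows by taking $L$ close to $\log_2(1/p)$. This choice is made only in the analysis.

### 2.2 The negative result

We use the following hardness theorem [19, 9]. There is a constant $\eta>0$ for which this gap problem is NP-hard: given an integer $\kappa$ and a set system with at most $h$ elements and at most $h$ sets, distinguish whether it has a cover of size at most $\kappa$ or none of size at most $\eta\kappa\ln h$.

**Proposition 1.** *Let $q\ge1$ be an integer and $p\le1/(2qh)$. Suppose an algorithm for set cover has ratio at most $(\eta/12)\,q\ln h$ in adversarial order on instances with at most $2^qh$ sets and $qh$ elements. Then one run on such an instance solves the gap problem with error probability at most $1/3$.*

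The construction is Korman's [17]. A binary string is revealed one bit per round, and the algorithm cannot distinguish strings with a common prefix. It must therefore solve the hard instance anew in almost every round. For small $p$ the sample is likely to be empty, so it does not help.

## 3 Overview for random order

**Theorem 2.** *For each of the three problems and every $p\in[0,1]$, the same algorithm is $O(\log mn)$-competitive in random order.*

For node-weighted Steiner forest with distinct pairs we have $n\le m^2$, so the ratio is $O(\log m)$. At $p=0$, a random order algorithm is also an offline approximation algorithm. All three problems contain set cover, so a logarithmic ratio is then necessary in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

The theorem rests on the next lemma, which is also used to prove Lemma 3.

**Lemma 5.** *Fix $0\le k\le n$. If all requests are processed in uniformly random order and rule 4 is disabled for the first $k$ of them, then $\mathbb E\,\Pi\le M$.*

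The proof follows the total price of the pending requests. The next request is a uniform choice among them, so it reflects both their average price and the average amount of learning they would cause. If the learning is large, it uses up the allowance of the phase. Otherwise, by (L1), a fresh rounding removes a constant fraction of the total price.

## 4 Knowledge of the parameters

For the secretary problem in adversarial order, no positive guarantee is possible when both $p$ and $n$ are unknown [8]. Our algorithm uses neither parameter, and it is not told the type of order. Three variations follow from the same lemmas.

First, the sample may be a uniformly random subset of size $\lfloor pn\rfloor$, which is the fixed-size model of [11]. The proof of Lemma 3 covers this case, so Theorem 1 holds in that model too.

Second, the algorithm remains safe with no sample at all. By (P) we have $\rho_0\le4n\,\mathrm{OPT}$. Lemma 4 with $L=\lceil\log_2n\rceil$ then gives the worst-case ratio $O(\log m\log n)$.

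Third, one may prefer to compare with the optimum of the online requests only. We have $\mathrm{OPT}\le\mathrm{OPT}(S)+\mathrm{OPT}(V)$. For $p\le1/2$ the set $V$ stochastically contains $S$, so $\mathrm{OPT}\le2\,\mathbb E\,\mathrm{OPT}(V)$. In this range the change of benchmark costs a factor of at most $2$.

## 5 Proof of Theorem 1

We first analyze the phases and then prove Lemma 1, separately for covering programs and for Steiner forest. The guarantee and the negative result follow. We use Lemma 5, whose proof in Section 6 needs only (P), (L1) and Lemma 2.

### 5.1 Preliminaries: Phases

*Proof of Lemma 2.* Rule 3 uses neither $Z$ nor any coins, which gives the first claim.

We show that a phase with $B\ge8\,\mathrm{OPT}$ never closes. By (P), every estimate is at most $B$. Moreover, $\hat c(Z^*)\le\mathrm{OPT}+B/2\le B$. Consider
$$\Psi=\sum_{j\in Z^*}\hat c_j\ln\frac{B}{\hat c_jx_j}.$$
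This is nonnegative because $\hat c\cdot x=B$, and it is initially at most $B\ln m$. Since $\ln(1+z)\ge2z/3$ on $[0,1]$, a step changes $\Psi$ by
$$-\sum_{j\in Z^*}\hat c_j\ln\Big(1+\frac{\tau a_j}{\hat c_j}\Big)+\hat c(Z^*)\ln\Big(1+\frac{\tau\,a\cdot x}{B}\Big)\le-\frac{2\tau}3a(Z^*)+\frac\tau3\le-\frac\tau3+\frac{2\tau}3\big(1-a(Z^*)\big)^+ .$$
By (L2), every initial segment of the proposed steps therefore has total length at most
$$3B\ln m+2\,\mathrm{OPT}\log_2m<\Lambda B .$$
So the phase does not close.

The first budget is at most $\mathrm{OPT}$. Every later one follows a phase with $B<8\,\mathrm{OPT}$, so it is at most $16\,\mathrm{OPT}$. The budgets at least double, so their sum is at most $32\,\mathrm{OPT}$.

It remains to bound $c(Z)$. A fresh rounding has expected cost at most $12B$ and is bought with probability at most $e/B$. As $e\le2\pi$, rule 2 costs at most $24\,\mathbb E\,\Pi$ in expectation.

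For rule 4, fix a phase and let $y$ be the coordinatewise maximum of its vectors. This vector is determined by the order. Everything bought through $R_i$ lies in $R_i(y)$, and by (1),
$$\mathbb E\,c(R_i(y))\le12\,(B+\Lambda B/3)\le16\Lambda B .$$
Whether $R_i$ is ever used is decided before its thresholds are read, so this event is independent of them. At most $Q/(\Lambda B)$ roundings are used, where $Q$ is the final value of the meter. The expected cost in this phase is thus at most $16\,\mathbb E\,Q$. The meters sum to at most $2\Pi$, so rule 4 costs at most $32\,\mathbb E\,\Pi$. ∎

A closing request is charged at most the budget of the next phase. Hence
$$\text{the closing requests are charged at most }32\,\mathrm{OPT}\text{ in total.} \tag{2}$$

### 5.2 Proof of Lemma 1: Covering programs

Let $\pi(r\mid Z,H)$ be the minimum cost of a set $Y$ such that $Z\cup Y$ satisfies $r$. It is at most $\mathrm{OPT}$, is nonincreasing in $Z$, and does not depend on $H$.

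Finding $Y$ is a minimum knapsack problem, which has a polynomial-time $2$-approximation [7]. We take the cost of the approximate solution as $\tilde\pi$, and we buy this solution when $r$ is processed, without adding it to $Z$. Thus (P) holds, and the total cost is at most $c(Z)+2\Pi$.

For the constraint $\sum_j\alpha_jz_j\ge b$, the learning rule repeats the following.

- Let $K=\{j:12x_j\ge1\}$ and $b'=b-\alpha(K)$. If $b'\le0$, stop.
- Set $a_j=\min\{1,\alpha_j/b'\}$ for $j\notin K$, and $a_j=0$ for $j\in K$. If $a\cdot x>1/3$, stop.
- Otherwise make the step with direction $a$ and length $\tau=B/(2m)$.

The step is admissible, since $\tau a_j\le\tau\le\hat c_j$. At most $2m\Lambda+1$ steps are proposed in a phase and there are at most $n+1$ phases, so the running time is polynomial.

Since $Z^*$ satisfies the constraint, $\alpha(Z^*\setminus K)\ge b'$. Hence $a(Z^*)\ge1$ in every step, which proves (L2).

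For (L1), suppose the rule starts at $x$ and stops at $x'$ after total length $\theta$. Let $K$, $b'$ and $a$ refer to $x'$. We claim that $R(x')$ satisfies $r$ with probability at least $1/2$.

We always have $K\subseteq R(x')$, so the claim is clear if $b'\le0$. Otherwise, $X=a(R(x'))$ is a sum of independent variables in $[0,1]$. Its mean is $\mu=12\,a\cdot x'>4$, and its variance is at most $\mu$. Chebyshev's inequality gives
$$\Pr[X<1]\le\frac{\mu}{(\mu-1)^2}\le\frac49 .$$
If $X\ge1$, then $\alpha(R(x')\setminus K)\ge b'$, so $r$ is satisfied. This proves the claim.

Now use the same thresholds for $R(x)$ and $R(x')$. By (1), the set $R(x')\setminus R(x)$ has expected cost at most $4\theta$. If $R(x')$ satisfies $r$, this set completes $Z\cup R(x)$. If not, the price is still at most $\pi(r\mid Z,H)$. Therefore
$$\mathbb E\,\pi(r\mid Z\cup R(x),H)\le\tfrac12\,\pi(r\mid Z,H)+4\theta,$$
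which proves (L1). ∎

### 5.3 Proof of Lemma 1: Node-weighted Steiner forest

Attach a leaf of cost zero to every vertex and move the requests to these leaves. This preserves the problem and doubles the number of vertices, which we continue to call $m$. Let $d(u,v)$ be the minimum total cost of the internal vertices of a path from $u$ to $v$, with $d(u,u)=0$.

**Prices.** The *scales* of a request $r=\{s,t\}$ are the numbers $\ell=2^i$, $i\in\mathbb Z$, with
$$d(s,t)/m\le\ell<d(s,t).$$
For each $\ell$ we keep a set $C_\ell$ of *centers*, initially empty. A pair $(u,\ell)$ is *new* for $r$ if $u\in r$, $\ell$ is a scale of $r$, and $d(u,v)>\ell$ for all $v\in C_\ell$. When $r$ is processed, each new pair $(u,\ell)$ puts $u$ into $C_\ell$.

The centers depend only on $H$. Distinct centers in $C_\ell$ are at distance greater than $\ell$, and a pair is inserted at most once.

Define the *gates* of $(u,\ell)$ by
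$$\Gamma(u,\ell)=\{v:\ d(u,v)<\ell/4,\ \ c_v>\ell/4\}.$$
Let $\pi(r\mid Z,H)$ be the sum of $\ell$ over the new pairs $(u,\ell)$ of $r$ with $\Gamma(u,\ell)\cap Z=\emptyset$. It can be computed exactly, and it does not increase as $Z$ or $H$ grows. It is at most $4d(s,t)\le4\,\mathrm{OPT}$. So (P) holds.

**The learning rule.** Call a new pair *weak* if $x(\Gamma(u,\ell))\le1/3$. Let $W$ be the sum of $\ell$ over the weak pairs. If $W=0$, make no step. Otherwise make one step, with
$$\tau=\frac W{16},\qquad a_j=\frac1W\sum_{(u,\ell)\text{ weak},\ j\in\Gamma(u,\ell)}\ell .$$
Clearly $a\cdot x\le1/3$. A vertex $j$ is a gate only at scales $\ell<4c_j$, and these sum to at most $8c_j$. There are two endpoints, so $\tau a_j\le c_j$, and the step is admissible.

If a new pair is not weak, then $R(x)$ misses its gates with probability at most $e^{-4}$. The weak pairs contribute at most $W=16\tau$ to the price. This proves (L1).

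**Claim 1.** *For every order, the sum of $\ell$ over all inserted pairs $(u,\ell)$ with $\Gamma(u,\ell)\cap Z^*=\emptyset$ is at most $(4\log_2m+6)\,\mathrm{OPT}$.*

*Proof.* Fix $\ell$. For $u\in C_\ell$ let $N(u)=\{v:d(u,v)+c_v\le\ell/2\}$. These sets are disjoint, since a common vertex would put two centers at distance at most $\ell$.

The request that inserted $u$ has its other endpoint outside $N(u)$. Follow a path in $Z^*$ from $u$ to that endpoint, and let $v$ be its first vertex outside $N(u)$. If the vertices before $v$ cost less than $\ell/4$ in total, then $d(u,v)<\ell/4$. This forces $c_v>\ell/4$, so $v$ is a gate.

Consequently, if $Z^*$ misses the gates of $(u,\ell)$, then $c(Z^*\cap N(u))\ge\ell/4$. By disjointness, each scale contributes at most $4\,\mathrm{OPT}$.

All scales are below $\mathrm{OPT}$, and at most $\log_2m+1$ of them are at least $\mathrm{OPT}/m$. Each smaller scale has at most $m$ centers, so the smaller scales contribute at most $2\,\mathrm{OPT}$ together. ∎

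In a step, $\tau(1-a(Z^*))^+$ is at most $1/16$ times the sum of $\ell$ over the weak pairs whose gates miss $Z^*$. Since $(4\log_2m+6)/16\le\log_2m$, Claim 1 proves (L2).

**Building the forest.** Let $Y$ be the set of vertices actually bought. It always contains $Z$ and all vertices of cost zero. A *hub of scale $\ell$* is either

- a center $u\in C_\ell$ for which $(u,\ell)$ contributed to a charge, or
- a vertex $v\in Z$ with $c_v>\ell/4$.

All hubs lie in $Y$. If $n_\ell$ is the final number of hubs of scale $\ell$, then
$$\sum_\ell\ell\,n_\ell\le\Pi+8\,c(Z). \tag{3}$$

Consider $r=\{s,t\}$ after its new pairs have been inserted, and let $\ell$ be a scale of $r$. Each endpoint is within distance $\ell$ of a center in $C_\ell$. That center has cost zero, and it either is a hub or has a gate in $Z$, which is a hub. So each endpoint is within distance $5\ell/4$ of a hub of scale $\ell$.

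Let $\delta\le d(s,t)$ be the cost of a cheapest path from $s$ to $t$ when $Y$ is free. If $\delta=0$, the request is already satisfied. Otherwise buy this path, and let $\ell$ be the power of two with $3\ell\le\delta<6\ell$. There are two cases.

If $\ell<d(s,t)/m$, the path costs less than $6\,\mathrm{OPT}/m$. It merges two components of $Y$ that contain added leaves, and this can happen at most $m$ times. Such requests cost at most $6\,\mathrm{OPT}$ in total.

Otherwise $\ell$ is a scale of $r$. We then also buy paths of cost at most $5\ell/4$ from $s$ and from $t$ to hubs of scale $\ell$. The total expense is less than $9\ell$. The two hubs were in different components of $Y$, since otherwise $\delta\le5\ell/2$. They are now in the same component, so this case occurs at most $n_\ell$ times at scale $\ell$.

By (3), the solution costs at most $c(Z)+6\,\mathrm{OPT}+9(\Pi+8c(Z))$. Each request has $O(\log m)$ scales and needs only shortest-path computations, so the running time is polynomial. ∎

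### 5.4 The guarantee

*Proof of Lemma 3.* As in [8], give each request an independent uniform arrival time in $[0,1]$, and let $S$ consist of those arriving before time $p$. The resulting order $r_1,\dots,r_n$ is uniform and independent of $|S|$.

Consider a reference run that processes all requests in this order with rule 4 disabled. Up to time $p$ it can be coupled to coincide with the actual run. Let $\mu_t$ be the expected charge of $r_t$ in the reference run. Lemma 5 gives $\sum_t\mu_t\le M$, which proves the first statement.

Given the state before $r_t$ is processed, both $r_t$ and $r_{t+1}$ are uniform among the pending requests. The price of $r_{t+1}$ does not increase while $r_t$ is processed. Hence $\mu_{t+1}\le\mu_t$. For $k<n$ it follows that
$$\mathbb E\big[\rho_0\ \big|\ |S|=k\big]=(n-k)\,\mu_{k+1}\le\frac{n-k}{k+1}\,M,$$
and $\rho_0=0$ when $k=n$. Finally,
$$\sum_{k=0}^{n-1}\frac{n-k}{k+1}\binom nkp^k(1-p)^{n-k}=\sum_{k=0}^{n-1}\binom n{k+1}p^k(1-p)^{n-k}\le\frac{1-p}p .$$
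For a sample of fixed size $k=\lfloor pn\rfloor$, use $(n-k)/(k+1)\le1/p$ instead. ∎

*Proof of Lemma 4.* The processing order is fixed, so the phases and steps are fixed as well. The standing thresholds have not been used on the sample, so the conditioning does not affect their distribution. The closing requests are covered by (2).

Call any other request of $V$ *early* if $Q<L\Lambda B$ when it arrives, and *late* otherwise. Each of these requests is charged at most $B$ and raises the meter by at least its charge. So the early requests of a phase are charged at most $L\Lambda B+B$ in total.

Now fix a request $r\in V$ that is not closing. Let $x$ and $H$ be their values at its arrival, and let $\theta_r$ be the total length of its steps. Define
$$X_r=\pi\big(r\mid Z_0\cup R_1(x)\cup\dots\cup R_L(x),\,H\big),$$
using the standing roundings of its phase. If $r$ is late, rule 4 added all these sets to $Z$ at the preceding request, so its charge is at most $X_r$.

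We bound $\mathbb E X_r$ without conditioning on lateness. The vector $x$ is fixed, the roundings are independent, and (L1) holds for every set $Z$. Applying it $L$ times and then using (P) gives
$$\mathbb E X_r\le2^{-L}\pi(r\mid Z_0,H)+16\,\theta_r\sum_{i=0}^{L-1}2^{-i}\le2^{-L}\pi(r\mid Z_0,H_0)+32\,\theta_r .$$
The lengths $\theta_r$ sum to at most $\Lambda B$ in each phase, and the budgets sum to at most $32\,\mathrm{OPT}$. Adding the bounds for closing, early and late requests proves the lemma. ∎

Take $L=\lceil\log_2(2/p)\rceil$. Lemmas 3 and 4 give
$$\mathbb E\,\Pi\le2M+32\,\mathrm{OPT}\big((L+32)\Lambda+2\big)=O\big(\log n+\log m\log(2/p)\big)\,\mathrm{OPT}.$$
Together with Lemmas 1 and 2, this proves the first statement of Theorem 1.

### 5.5 The negative result

*Proof of Proposition 1.* We may assume that the given set system covers all its elements. Create a set $(T,\sigma)$ of unit cost for each original set $T$ and each $\sigma\in\{0,1\}^q$. Draw $\sigma^*\in\{0,1\}^q$ uniformly.

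In round $i=1,\dots,q$, present a copy of each original element $u$. This copy belongs to $(T,\sigma)$ exactly when $u\in T$ and $\sigma$ agrees with $\sigma^*$ in the first $i$ bits. Run the algorithm on this instance with an empty sample.

Let $\mathcal A_i$ consist of the sets bought by the end of round $i$ whose strings agree with $\sigma^*$ in the first $i$ bits. Dropping the strings turns $\mathcal A_i$ into a cover of the original system. We accept if some $\mathcal A_i$ has size at most $\eta\kappa\ln h$. A negative instance is never accepted.

In a positive instance, attaching $\sigma^*$ to a small cover shows that $\mathrm{OPT}\le\kappa$. A genuine sample is empty with probability at least $1-pqh\ge1/2$. So our run has expected cost at most $(\eta/6)\,q\kappa\ln h$.

By the end of round $i$, the algorithm has no information about later bits of $\sigma^*$. A set bought in round $i$ therefore belongs to $\mathcal A_{i+j}$ with probability at most $2^{-j}$. Here initial purchases are counted in round 1. Each bought set thus lies in at most two of the families in expectation, and
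$$\mathbb E\min_i|\mathcal A_i|\le\frac1q\sum_i\mathbb E|\mathcal A_i|\le\frac\eta3\,\kappa\ln h .$$
By Markov's inequality, we accept with probability at least $2/3$. ∎

Choose $q=\lceil\log_2h\rceil$ and $p=1/(2qh)$. The instance has size polynomial in $h$, and both $\log(mn)$ and $\log(1/p)$ are $O(\log h)$. A ratio $f(p)\log(mn)$ with $f(p)=o(\log(1/p))$ is then $o(\log^2h)$. For large $h$ it meets the hypothesis of Proposition 1, which gives $\mathrm{NP}\subseteq\mathrm{BPP}$. This completes the proof of Theorem 1. ∎

## 6 Proof of Theorem 2

*Proof of Lemma 5.* Condition on everything that has happened before some request is processed. Let $U$ be the set of pending requests, and let $Z,H,B,x$ be the current state. The next request $r^*$ is uniform in $U$.

For $r\in U$, let $\bar\pi(r)=\min\{\pi(r\mid Z,H),B\}$. Let $\theta(r)=B$ if $r$ would be closing if it came next. Otherwise let $\theta(r)$ be the total length of the steps it would cause. Put
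$$\rho=\sum_{r\in U}\bar\pi(r),\qquad\Theta=\sum_{r\in U}\theta(r).$$

Draw the fresh rounding $R=R(x)$ in advance, independently of $r^*$ and of the coin in rule 2. Define
$$\rho_R=\sum_{r\in U}\min\{\pi(r\mid Z\cup R,H),B\}\le\rho .$$
A request that would not be closing has price at most $B$, so (L1) bounds its term. The term of any other request is at most $B=\theta(r)$. Hence
$$\mathbb E\,\rho_R\le\rho/2+16\,\Theta. \tag{4}$$

Let $\rho^+$ be the sum of the prices of the remaining requests after $r^*$ has been processed, each truncated at the same $B$. Put
$$\Delta=\ln(B+\rho)-\ln(B+\rho^+).$$
By (P) we have $\Delta\ge0$, and $\rho^+\le\rho_R$ whenever $R$ is bought. The event that $R$ is bought is independent of $R$ and has probability at least $\rho/(B|U|)$.

Suppose that $\rho\ge B$. Then
$$\ln(B+\rho)-\ln(B+\rho_R)\ge\frac{\rho-\rho_R}{B+\rho}\ge\frac{\rho-\rho_R}{2\rho}\ge0 .$$
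Using (4), we obtain
$$\mathbb E\,\Delta\ge\frac{\rho}{B|U|}\cdot\frac{\mathbb E[\rho-\rho_R]}{2\rho}\ge\frac{\rho/2-16\,\Theta}{2B|U|}.$$
Since $r^*$ is uniform in $U$, this rearranges to
$$\mathbb E\,\bar\pi(r^*)\le\mathbb E\big[\,4B\Delta+32\,\theta(r^*)\,\big]. \tag{5}$$

The event $\rho\ge B$ is determined by the past, so we may sum (5) over all requests processed while it holds. In every realization, the following facts hold for each phase, counting its closing request.

- The nonnegative quantities $\Delta$ telescope. Since $\rho\le nB$, their sum is at most $\ln(n+1)$.
- The quantities $\theta(r^*)$ sum to at most $(\Lambda+1)B$.
- Each request decreases $\rho$ by at least $\bar\pi(r^*)$. So once $\rho<B$, the remaining truncated charges of the phase sum to less than $B$.

By Lemma 2, the expected sum of all truncated charges is therefore at most
$$32\,\mathrm{OPT}\,\big(4\ln(n+1)+32(\Lambda+1)+1\big).$$
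Truncation affects only closing requests, and by (2) these add at most $32\,\mathrm{OPT}$. Thus $\mathbb E\,\Pi\le M$. ∎

In random order, conditionally on $|S|=k$, the shuffled sample followed by $V$ is a uniformly random permutation. Lemma 5 gives $\mathbb E\,\Pi\le M=O(\log mn)\,\mathrm{OPT}$. Lemmas 1 and 2 now prove Theorem 2. ∎
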